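# Freezing threshold of the Glauber model in two-dimensional small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the zero-temperature Glauber model does not order on Watts–Strogatz networks rewired from the square lattice. We prove this and determine how much rewiring it takes. For $N$ nodes and rewiring probability $p$, the control parameter is $Np^\nu$, where $\nu$ counts the directions in the lattice neighborhood ($\nu=4$ for degree $k=4$, and $\nu=8$ for $k=8$). For every initial magnetization in $(-1,1)$, the ordering probability is exponentially small in $Np^\nu$. For strongly biased quenches this threshold is exact: the fraction of active runs approaches $1-\exp(-\lambda Np^\nu)$, and the final magnetization in the thermodynamic limit is $1-(2\mu+o(1))p^\nu$. An unbiased quench with $k=4$ freezes at asymptotically smaller $p$. The ordering seen numerically for biased quenches, for $k=8$ at large $p<1$, and for randomly coupled layers is a finite-size effect.

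---

A ferromagnet quenched to zero temperature coarsens by removing curved domain walls [1]. Whether it reaches a ground state depends on the graph that carries the spins. On the square lattice, the obstruction is a stripe spanning the system [2]. Rewiring the lattice into a small world [3] creates local obstructions as well.

What is known about these obstructions comes from simulations and scaling arguments. Boyer and Miramontes [4] attributed freezing on lattices with added shortcuts to the pinning of domain corners, and estimated the domain size as $p^{-2/3}$. For rewired lattices, Herrero [5] found that the ordering probability of an unbiased quench decays exponentially with $N$. He also concluded that any initial bias restores order in large systems. Bačić, Franović and Perc [6] compared $k=4$ with $k=8$ and studied two-layer networks. They reported failure to order in the small-world regime, frozen droplets for $k=4$ even under strong bias, and almost complete ordering for $k=8$ and $p\gtrsim0.5$.

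The rigorous results known to us concern other graphs. Häggström [7] proved that the dynamics gets trapped on sparse Erdős–Rényi graphs. Fontes, Schonmann and Sidoravicius [8] proved that a sufficiently biased quench orders the perfect lattice, and Blanquicett [9] extended their method to other rules. Whether every bias suffices is an open problem [10,11]. Lattices with sparse frozen spins were treated in [12].

Here we settle two questions. First, we prove that ordering fails on rewired lattices, for any bias and any convex neighborhood. Second, for strong bias we find the exact threshold, its scaling function and the residual minority density. We also show that the unbiased quench has a different threshold, although we do not locate it.

***Model –*** Let $\mathcal N$ be the set of nonzero lattice points in a bounded convex region that is symmetric about the origin and contains $(1,0)$ and $(0,1)$. On the $L\times L$ torus, with $N=L^2$, join $x$ to $x+z$ for each $z\in\mathcal N$. The degree is $k=|\mathcal N|$. Distances are measured in the maximum norm, and $r$ is the largest norm in $\mathcal N$.

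Let $e_1,\dots,e_\nu$ be the vectors of $\mathcal N$ with coprime coordinates, in counterclockwise order, with indices taken modulo $\nu$. The lattices of [6] have $\nu=k=4$ and $\nu=k=8$, whereas the $5\times5$ neighborhood has $k=24$ and $\nu=16$. By convexity, the triangle $(0,e_i,e_{i+1})$ contains no other lattice point, so $e_i,e_{i+1}$ form a basis of $\mathbb Z^2$.

Each link is *marked* independently with probability $p$. A fair coin decides which end $v$ is *released* and which end $u$ is *kept*, and a *target* $w$ is drawn uniformly from all sites. The marks are processed in a fixed order. The link $uv$ is replaced by $uw$ unless this creates a loop, a double link or a degree below two. These are the constraints of [5,6]; we mark links independently as in [5], while [6] fixes their number. The sites $u,v,w$ of a mark are called *defects*.

Initially each spin is $-$ with probability $q$, independently, so $m_0=1-2q$. Each site has a rate-one Poisson clock. When the clock rings, the spin adopts the majority sign of its neighbors, tossing a fair coin in a tie. Using common clocks and coins makes the dynamics monotone in the initial state and in any spins held fixed.

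Let $f_a$ be the probability that a fully aligned state is never reached. Let $m_f$ be the limit as $t\to\infty$ of the mean magnetization per spin. Both include the average over networks.

On the perfect infinite lattice, let $\phi(t)$ be the probability that a given spin is $-$ at time $t$. We write $O(t^{-\infty})$ for a quantity that decays faster than every power of $t$, and set
$$q_*=\sup\{q:\ \phi(t)=O(t^{-\infty})\}.$$
By monotonicity this decay holds for all $q<q_*$. Lemma 3 below shows that $q_*>0$. Throughout, $\mathcal N$, $q\in(0,1)$ and $\bar p<1$ are fixed, and $p\le\bar p$. Positive constants $c,C$ may depend on these three.

Two elementary facts will be used repeatedly. The first concerns traps. The *margin* $h_A(x)$ is the number of neighbors of $x$ in a set $A$ minus the number outside it. A nonempty set $A$ is *stable* if $h_A\ge1$ on $A$. Once the spins of a stable set agree, they never flip again. Conversely, a finite set of $-$ spins with no stable subset can be removed entirely by allowed flips, because at each stage one of its remaining sites has margin at most zero.

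The second is finite speed of propagation. A *chain* is a lattice path whose sites, after the first, ring in succession. The expected number of $n$-step chains that end at a given site and fit in a given time interval of length $t$ is at most $(kt)^n/n!$. With $\kappa=8kr$, the probability that such a chain starts farther away than $\kappa t$ is therefore at most $e^{-t}$. Comparing with the perfect lattice, for $t\ll L$, gives
$$\Pr(S_y(t)=-)\le\phi(t)+e^{-t}\quad\text{if no defect lies within distance }\kappa t\text{ of }y. \tag{1}$$

***Monolayer networks –*** The first result holds for every bias.

**Theorem 1.** *For large $N$, with probability at least $1-4e^{-cNp^\nu}$, at least $cNp^\nu$ spins of each sign never flip. In particular, $f_a\to1$ whenever $Np^\nu\to\infty$.*

The next two show that the exponent $\nu$ is exact for strong bias. Their constants are the convergent series (4) below.

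**Theorem 2.** *Let $q<q_*$. There is $\lambda\in(0,\infty)$ such that, if $N\to\infty$ and $Np^\nu\to x\in[0,\infty]$, then*
$$f_a\to1-e^{-\lambda x}.$$

**Theorem 3.** *Let $q<q_*$. There is $\mu\in(0,\infty)$ such that*
$$\lim_{p\to0}\ \limsup_{N\to\infty}\ \big|p^{-\nu}(1-m_f)-2\mu\big|=0 .$$

Thus a strongly biased quench stops ordering at $p\sim L^{-1/2}$ for $k=4$, and at $p\sim L^{-1/4}$ for $k=8$. Without bias, freezing starts earlier.

**Theorem 4.** *Let $k=4$, $m_0=0$ and $0<b<1/2$. If $Np^4(\log N)^b\to\infty$, then $f_a\to1$. For small fixed $p$ and large $N$, the expected fraction of spins that eventually freeze in each sign is at least $c\,p^4(\log 1/p)^{3b}$.*

We begin with the traps, following the corner-pinning picture of [4]. Call a lattice polygon, traversed counterclockwise, *admissible* if:

- each convex corner turns from some direction $e_i$ to $e_{i+1}$;
- each concave corner turns from some $e_{i+1}$ to $e_i$;
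- nonadjacent sides are more than $2r$ apart.

A *pin* at a convex corner $v$ with incoming direction $e_i$ is a mark on the link $\{v,v+e_i\}$ with released end $v$.

**Lemma 1.** *The sites of an admissible polygon form a stable set if a pin is rewired at every convex corner and no other link at these sites is changed.*

*Proof.* Within distance $r$ of one of its sites $x$, the polygon either contains a half-plane that includes $x$ and is bounded in a direction $e_i$, or coincides with a cone $\{v-ae_i+be_{i+1}:a,b\ge0\}$.

In the first case, at least one of $x\pm z$ lies in the half-plane for every $z\in\mathcal N$, and both do for $z=e_i$. The margin is at least two.

In the second case, write $z=\alpha e_i+\beta e_{i+1}$. No vector of $\mathcal N$ points strictly between $e_i$ and $e_{i+1}$, so $\alpha\beta\le0$. Hence at least one of $x\pm z$ lies in the cone. If $x\ne v$, then $a\ge1$ or $b\ge1$, so both do for $z=e_i$ or for $z=e_{i+1}$. At $v$ the lattice margin is at least zero, and the pin raises it by one. ∎

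Let $Z$ be the convex polygon with successive sides $e_1,\dots,e_\nu$. A large fixed integer multiple $A_0$ of $Z$ is admissible and needs $\nu$ pins.

*Proof of Theorem 1.* Take a box containing all sites within distance $2r$ of $A_0$. Place $cN$ translates of it so that no link meets two of them. Call a translate *prepared* if its copy of $A_0$ is initially $-$ and the only marks on links meeting the box are the $\nu$ pins. These events are independent and have probability at least $cp^\nu$. By the Chernoff bound, at least $cNp^\nu$ boxes are prepared, except with probability $e^{-cNp^\nu}$.

Now reveal the targets, of which there are at most $kN/2$. They all miss a given box with probability at least $c$. Indicators of empty bins are negatively associated and obey the same Chernoff bound [13]. So, with a similar error, a fixed fraction of the prepared boxes receives no target. In each such box all the pins are rewired, and $A_0$ is frozen by Lemma 1. The same argument applies to $+$. ∎

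For the converse, we must exclude every other way of getting trapped. An *enclosure* is a finite union of rectangles, at mutual distances greater than $2r$, that contains all defects.

To build one, start from $j$ squares of diameter at most $s$ that cover the defects. As in bootstrap percolation [14], repeatedly replace two rectangles within distance $2r$ by their bounding rectangle. This gives the smallest enclosure containing the squares. Its rectangles have diameter at most $j(s+2r)$.

**Lemma 2.** *Let $P$ be an enclosure.*

*(a) The complement of $P$ is stable. Hence a spin outside $P$ can turn $-$ only if it has a $-$ neighbor outside $P$.*

*(b) Suppose all spins outside $P$ are $+$. A defect-free outermost row or column of a rectangle of diameter at most $s$, $s\ge1$, becomes permanently $+$ in mean time $O(s^2)$.*

*Proof.* A site outside $P$ has its lattice neighborhood, which meets at most one rectangle. The site lies in a horizontal or vertical half-plane disjoint from that rectangle. Its margin is therefore at least two, which proves (a).

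For (b), we erode one row at a time, as in [9]. Take the top row, say. By monotonicity we may start with the whole row $-$, and hold at $-$ all sites below it and all sites to its right in the same line. Its remaining neighbors stay $+$ by (a). The neighbors above and below now cancel. The $-$ sites of the line remain a half-line, whose end performs a symmetric random walk reflected at the left end of the row. This walk leaves the row on the right in mean time $O(s^2)$. At that moment the true row is $+$. Deleting it from $P$ leaves an enclosure, so it stays $+$. ∎

The next lemma is due to [8] for $k=4$. We give a short version of their multiscale argument that covers every $\mathcal N$.

**Lemma 3.** $q_*>0$.

*Proof.* Let $t$ be large and $t^4\le s\le t^{16}$. Except with probability $e^{-t}$, the spin at the origin at time $s$ is unchanged if, at time $t$, we reset to $+$ all spins farther away than $\kappa s$.

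Suppose the remaining $-$ spins do not include five at mutual distances greater than $2\kappa t$. Then they lie in an enclosure of at most four rectangles of diameter $O(t)$. By Lemma 2, this enclosure empties in mean time $O(t^3)$ from any state. By the Markov property, it is empty at time $s$ except with probability $Ce^{-ct}$.

Five given sites at such distances are all $-$ at time $t$ with probability at most $\phi(t)^5+5e^{-t}$. To see this, compare with the independent dynamics in the five boxes of radius $\kappa t$ around them, with $+$ boundary conditions. Summing over the choices of sites gives
$$\phi(s)\le Cs^{10}\big[\phi(t)^5+e^{-ct}\big]. \tag{2}$$

Put $t_{j+1}=t_j^4$ and $a_j=100(9/8)^j$. Choose $t_0$ so large that $t_0^{10}\ge2C$ and $e^{-ct_j}\le t_j^{-5a_j}$ for all $j$. If $\phi(t_j)\le t_j^{-a_j}$, then (2) gives $\phi(t_{j+1})\le t_{j+1}^{-a_{j+1}}$. It also gives $\phi(s)\le2Cs^{10-5a_j/16}$ for $t_{j+1}\le s\le t_{j+2}$. The induction starts for small $q$, because finite speed implies $\phi(t_0)\to0$ as $q\to0$. Since $a_j\to\infty$, the lemma follows. ∎

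We next sort the marks by proximity. Fix a distance $\rho\ge r$. Joining defects within distance $\rho$ divides them into *groups*. Regard each mark as an edge from the group containing $u,v$ to the group containing $w$. The connected components of this multigraph are called *clusters*. A cluster is *simple* if it is a tree with at most $\nu$ marks.

Consider a connected set of $j$ marks whose defects form $g$ groups. Then $g\le j+1$, with equality exactly for a tree. Its $j$ links and $j$ targets can be placed in at most $C_jN^g\rho^{2(2j-g)}$ ways, and each placement has probability at most $(p/N)^j$. Every mark in a cluster of more than $\nu$ marks belongs to a connected set of $\nu+1$ marks. Consequently, if $p\rho^2\le1$ and $\rho^2\le N$,
$$\mathbb E\,\#\{\text{marks in nonsimple clusters}\}\le C\big(Np^{\nu+1}\rho^{2\nu}+p\rho^2\big). \tag{3}$$

For a simple cluster $K$, let $G_K$ be the infinite network with one copy of $\mathbb Z^2$ for each group, rewired as in $K$. A *pattern* is a set of $\nu$ links in $\mathbb Z^2$ with designated released ends, no site being released more than $k-2$ times. For a pattern $K$, the network $G_K$ joins each kept end to the origin of a separate copy of $\mathbb Z^2$.

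**Lemma 4.** *If $K$ is simple and an enclosure in $G_K$ contains a stable set $A$, then $K$ is a pattern, and all its released ends lie in one rectangle of the enclosure.*

*Proof.* We first show that, in the perfect lattice, every finite nonempty set $B$ satisfies
$$\sum_{x\in B}\max\{1-h_B(x),0\}\ge\nu .$$
The $\nu/2$ lines orthogonal to the $e_i$ cut the plane into $\nu$ sectors. In each sector take a direction of irrational slope, and select the point of $B$ farthest in that direction.

Suppose $x$ is selected for $j\ge1$ sectors. For each $z\in\mathcal N$, at least one of $x\pm z$ is outside $B$. If the line orthogonal to $e_i$ separates two of the $j$ sectors, then both $x\pm e_i$ are outside $B$. If $m$ lines separate some pair of these sectors, it follows that $h_B(x)\le-2m$. The $j$ sectors lie in distinct regions cut out by those $m$ lines, so $j\le1+2m\le1-h_B(x)$. Summing over $x$ proves the inequality.

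Now let $A$ meet $n$ rectangles. No lattice link joins different rectangles. The rewirings must therefore supply margin increases totaling at least $n\nu$ on $A$. One rewiring $uv\to uw$ supplies:

- at most one if $u\notin A$, and then only if $v\in A$;
- nothing if $u\in A$ and $w\notin A$;
- at most three if $u,w\in A$.

Since $K$ is a tree, rewirings of the last type form a forest on the $n$ rectangles. There are thus at most $n-1$ of them. Hence $n\nu\le\nu+2(n-1)$, which forces $n=1$ because $\nu\ge4$. Equality then requires $\nu$ rewirings, all of the first type with $v\in A$. ∎

For $t\ge1$, let $P_t(K)$ be the smallest enclosure containing all sites within distance $\kappa t$ of the defects of $K$. It grows with $t$, and its rectangles have diameter $O(t)$.

The *$t$-truncated process* runs on $G_K$ until time $t$, resets all spins outside $P_t(K)$ to $+$, and then continues. By Lemma 2 it is from then on a finite Markov chain. Let $\pi_t(K)$ be the probability that its $-$ spins never disappear. Let $M_t(K)$ be the long-time limit of their expected number.

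**Lemma 5.** *Let $q<q_*$. Then $\pi_t(K)$ and $M_t(K)$ converge to limits $\pi(K)$ and $M(K)$, with errors $O(t^{-\infty})$ uniformly in $K$. They vanish unless $K$ is a pattern. For a pattern of diameter $d$ they are $O(d^{-\infty})$, uniformly in $t$.*

*Proof.* Let $t\le t'\le2t$. By (1), except with probability $O(t^{-\infty})$, all $-$ spins within distance $t^2$ of the defects lie in $P_t(K)$ at time $t$.

Suppose that during $[t,t']$ a $-$ spin appears outside $P_t(K)$ and within distance $r$ of $P_{t'}(K)$. By Lemma 2(a), it ends a chain that started at distance at least $t^2-O(t)$. This too has probability $O(t^{-\infty})$. Otherwise the two truncated processes coincide from time $t'$ on. Each has $O(t^2)$ minus spins, so
$$|\pi_t-\pi_{t'}|+|M_t-M_{t'}|=O(t^{-\infty}).$$
Summing over successive doublings of $t$ gives convergence.

If $P_t(K)$ contains no stable set, the all-$+$ state is reachable from every state of the finite chain, so $\pi_t=M_t=0$. By Lemma 4 this is the case for nonpatterns, and for patterns when $t\le cd$. For larger $t$, compare with the value at $cd$. ∎

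The constants of Theorems 2 and 3 are
$$\lambda=2^{-\nu}\sum_K\pi(K),\qquad \mu=2^{-\nu}\sum_KM(K), \tag{4}$$
where the sums run over patterns up to translation. Both converge, since only polynomially many patterns have diameter at most $d$. Both are positive, since the pins of $A_0$ trap it whenever it is initially $-$.

*Proof of Theorem 2.* By Theorem 1 we may assume $x<\infty$. Take $t=N^{1/(100\nu^2)}$ and $\rho=t^5$. The right side of (3) tends to zero, so we may condition on a network in which all clusters are simple.

For each cluster $K$, drive the process on $G_K$ with the network's own initial spins, clocks and coins within distance $\rho/2$ of the defects. Use fresh ones elsewhere. These processes are independent.

By finite speed and (1), the following two statements hold at time $t$, except with probability $N\,O(t^{-\infty})=o(1)$. The network agrees with the process on $G_K$ throughout $P_t(K)$, for every $K$. All spins outside $\bigcup_KP_t(K)$ are $+$.

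This union is an enclosure, so afterwards each $P_t(K)$ follows its truncated process. Lemma 5 gives
$$1-f_a=\mathbb E\prod_K\big(1-\pi(K)\big)+o(1), \tag{5}$$
where the product runs over clusters that are patterns.

Fix $d$, and count the occurrences of each pattern of diameter at most $d$. Each count has mean $N(p/2)^\nu\to2^{-\nu}x$. Occurrences on disjoint links are independent. An overlapping union of distinct occurrences uses at least $\nu+1$ marks, so the expected number of such unions of bounded size is $O(Np^{\nu+1})\to0$. The joint factorial moments of the counts therefore converge to those of independent Poisson variables. When all clusters are simple, each occurrence is a cluster by itself.

Omitting the larger patterns changes (5) by at most $N(p/2)^\nu\sum_{\operatorname{diam}K>d}\pi(K)$. Letting $N\to\infty$ and then $d\to\infty$ gives $1-f_a\to e^{-\lambda x}$. ∎

At fixed $p$, arbitrarily large clusters and $-$ regions occur somewhere in a large network. We must show that they do not invade the rest of it. For this we protect the $+$ phase with pinned contours, in the spirit of polluted bootstrap percolation [12,15]. The count of pairs of pins on a common line goes back to [4].

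*Proof of Theorem 3.* Take $t=p^{-1/(100\nu)}$ and $\rho=t^5$. All estimates are understood after letting $N\to\infty$. Define $P_t(K)$ as before for every cluster with at most $\nu+2$ marks, and let $P$ be the union of these sets. Call a site $y$ *safe* if, from time $t$ on, no site outside $P$ within distance $\rho$ of $y$ is ever $-$. We claim that
$$\Pr(y\text{ is not safe})=O(p^{\nu+1}). \tag{6}$$

*Step 1: finding a contour.* Let $\ell$ be of order $p^{-3/4}$, and center $\ell Z$ at $y$. From each corner cut out a parallelogram with sides $\alpha\ell e_i$ and $\alpha\ell e_{i+1}$, where $\alpha$ is a small constant. The resulting polygon has $2\nu$ convex corners, namely the two ends of each shortened original side.

Move each of these sides to a parallel lattice line, and its ends to lattice points on that line. Keep all displacements below $\eta\ell$, for a constant $\eta\ll\alpha$, and let the concave corners adjust. Every polygon $Q$ obtained in this way is admissible and contains all sites within distance $c\ell$ of $y$.

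Each side has at least $c\ell$ available lines. Independently, each line offers the two required pins with probability at least $c(p\ell)^2$. Since $p^2\ell^3\ge cp^{-1/4}$, a fully pinned $Q$ exists except with probability $O(t^{-\infty})$. Choose the first one in a fixed order.

Given the pins of $Q$, the event that no earlier polygon is fully pinned is decreasing in the other possible pins. For independent variables, increasing and decreasing events are negatively correlated [16]. So, conditionally on our choice, every other link is marked with probability at most $2p$.

Hence, except with probability $O(p\ell\rho)=O(p^{1/5})$, no other defect lies within $2\rho$ of the boundary of $Q$, and each pin is a cluster by itself.

Repeat the construction at $5(\nu+1)$ geometrically increasing scales, so that the attempts use disjoint annuli. As $N\to\infty$ the attempts become independent. Indeed, the numbers of targets received by different sites become independent Poisson variables, and the surroundings of distinct targets become independent. Some attempt therefore succeeds, except with probability $O(p^{\nu+1})$.

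*Step 2: freezing the contour.* Let $\Lambda$ consist of a box of radius $Cp^{-3/4}$ around $y$, much larger than $Q$, together with the $\rho/2$-neighborhoods of the targets of the pins. By the count preceding (3), a cluster with more than $\nu+2$ marks comes within $\rho$ of this box with probability
$$O\big(p^{-3/2}p^{\nu+3}\rho^{2\nu+4}\big)=O(p^{\nu+1}).$$
Exclude that event. Each of the statements below then fails with probability $O(t^{-\infty})$.

By (1), at time $t$ all $-$ spins in $\Lambda$ lie in $P$. By the argument of Lemma 2(a) and finite speed, this remains true until time $t+t^4$, except within distance $O(t^4)\ll\rho$ of the boundary of $\Lambda$.

During this interval the two rectangles of each pin become entirely $+$. Indeed, Lemma 2(b) shrinks them to bounded size in mean time $O(t^3)$. By Lemma 4 they contain no stable set, so they empty in a further mean time $O(1)$. The Markov property then bounds the failure probability by $Ce^{-ct}$.

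Let $P'$ be $P$ without the rectangles of the pins. The set $Q\setminus P'$ is entirely $+$ at time $t+t^4$. Its only defects are the pinned corners, and $P'$ is far from the boundary of $Q$. The local computations in Lemmas 1 and 2(a) show that it is stable. This proves (6).

*Step 3: counting the remaining spins.* By (6), sites outside $P$ contribute $O(p^{\nu+1})$ to the final density of $-$ spins. Simple clusters with an unsafe defect contribute $O(t^2p^{\nu+1})$. By (3), the rectangles of nonsimple clusters contribute $O(t^2\rho^{2\nu}p^{\nu+1})$. All three terms are $o(p^\nu)$.

Every other cluster follows its truncated process, with coupling error $O(t^{-\infty})$ as in the proof of Theorem 2. A pattern with $M_t(K)>0$ has diameter $O(t)$. It occurs at a given position as a simple cluster with probability $(p/2)^\nu[1-O(p\rho^2)]$. Therefore
$$\frac{1-m_f}{2}=(1+o(1))\Big(\frac p2\Big)^{\nu}\sum_KM_t(K)+o(p^\nu).$$
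Lemma 5 and dominated convergence complete the proof. ∎

Without bias, the trapping probabilities no longer decay with the size of the pattern. We show this by combining positive correlations with rotational symmetry, an idea used on the perfect lattice in [17].

*Proof of Theorem 4.* For $a\ge2$, let $A=[-a,a]^2$. Let the *pinwheel* $K_a$ consist of the link from $(a,a)$ to $(a+1,a)$, released at $(a,a)$, and its three rotations about the origin. In $G_{K_a}$ the square $A$ is stable. The law of the process is invariant under quarter turns and under spin reversal.

We use Harris's theorem [18]: a monotone single-flip dynamics started from independent spins has, at each time, positively correlated decreasing events.

Consider the inner square $A'=[-a+1,a-1]^2$. By planar duality, it has either a left–right $-$ crossing with diagonal steps allowed, or a top–bottom $+$ crossing without diagonal steps. By the symmetries, the first event is at least as likely as the second. Its probability is thus at least $1/2$.

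Let $E_s$ be the event that, at time $s$, the square $A'$ has such $-$ crossings in both directions and the four side midpoints of $A$ are $-$. Harris's theorem gives $\Pr(E_s)\ge2^{-6}$ for every $s$.

On $E_s$, all of $A$ can be turned $-$ by allowed flips, whatever happens outside $A$. First flip sites of $A'$ that have at least two $-$ neighbors in $A'$, until none is left. The $-$ sites of $A'$ then form rectangles that do not touch, even diagonally [14]. The two crossings meet or touch, so they lie in one rectangle, which must be all of $A'$. Next fill each side of $A$ outward from its midpoint. Finally flip the four corners.

This takes at most $n=(2a+1)^2$ flips. They occur in order within unit time, with no other ring in $A$, with probability at least $\delta=e^{-n}(2n)^{-n}$.

Let $\tau$ be the first time at which $A$ is entirely $-$, and let $T$ be a positive integer. Then
$$1\ge\sum_{s=0}^{T-1}\Pr(s<\tau\le s+1)\ge\delta\sum_{s=0}^{T-1}\Pr(E_s,\ \tau>s)\ge\delta T\big[2^{-6}-\Pr(\tau\le T)\big].$$
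Hence
$$\Pr(\tau\le T)\ge2^{-6}-(\delta T)^{-1}. \tag{7}$$

For the first assertion, Theorem 1 and passage to subsequences let us assume that $Np^4$ is bounded. Take $t$ and $\rho$ as in the proof of Theorem 2, so that all clusters are simple with probability tending to one. For $a\le(\log N)^b$ we have $1/\delta=N^{o(1)}$. Thus (7) gives $\Pr(\tau\le t)\ge1/65$ for large $N$.

The number of pinwheels with $2\le a\le(\log N)^b$ has mean of order $Np^4(\log N)^b\to\infty$. Its variance is at most its mean plus $o(1)$, because two overlapping pinwheels use at least five marks. The number therefore diverges in probability.

The finite-speed coupling up to time $t$ in the proof of Theorem 2 does not require $q<q_*$. Under it, these pinwheels evolve independently. With probability tending to one, some square freezes at $-$ and, by symmetry, another freezes at $+$. Hence $f_a\to1$.

For the second assertion, take $t$ and $\rho$ as in the proof of Theorem 3. Now (7) gives $\Pr(\tau\le t)\ge1/65$ for $a\le(\log1/p)^b$ and small $p$. Each such pinwheel occurs at a given position as a simple cluster with probability $(1-o(1))(p/2)^4$. Squares belonging to distinct clusters are disjoint. Summing their areas $(2a+1)^2$ over $a$ gives the stated density. ∎

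***Two-layer networks –*** Consider two layers with rewiring probabilities $p_1,p_2\le\bar p$, joined by $N$ further links as in [6].

Suppose first that the inter-layer links have independent uniform endpoints. In the proof of Theorem 1, these endpoints are $N$ additional points that a prepared box must avoid. It still avoids all points with probability at least $c$. Theorem 1 therefore holds with $p=\max(p_1,p_2)$. Random coupling cannot produce ordering in the thermodynamic limit when this $p$ is fixed and positive.

For the multiplex with $k=4$, take the same $2\times2$ block in both layers. Each of its eight sites has three of its five neighbors in the set, so the set is stable without any pins, as on the unrewired slab [19]. The proof of Theorem 1 then applies with $p^\nu$ replaced by $1$. A positive fraction of the spins of each sign is frozen, uniformly as $p_1,p_2\to0$.

***Conclusions –*** We have proved that the zero-temperature Glauber model fails to order on rewired square lattices whenever $Np^\nu\to\infty$ and $p$ stays bounded away from one. This confirms the small-world freezing observed in [5,6]. It also shows that the ordering reported there for biased quenches, and for $k=8$ at fixed $p<1$, does not survive the thermodynamic limit.

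For strong bias, the threshold, its scaling function and the final magnetization are all governed by droplets held by $\nu$ rewired links. Their number at the threshold is asymptotically Poisson, and their density at small fixed $p$ is of order $p^\nu$. Throughout the window $N^{-1}\ll p\ll N^{-1/\nu}$, the network has a diverging number of shortcuts and still orders with probability tending to one.

Two questions remain open. Theorems 2 and 3 would cover every nonzero bias if $q_*=1/2$, which is a quantitative form of the conjecture for the perfect lattice [10,11]; we prove only $q_*>0$. For $m_0=0$ and $k=4$, Theorem 4 shows that freezing sets in below $p\sim N^{-1/4}$, but it neither locates the threshold nor establishes the macroscopic two-domain states seen in [6]. The heuristic domain size $p^{-2/3}$ of [4] suggests a threshold near $p\sim N^{-3/4}$.
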